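\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ground States and Domain Formation for Mixed-Symmetry Surface
Order in High-T$_c$ Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global minimum of the Ginzburg-Landau energy for
competing $s$- and $d$-wave order at a surface.  For a convex quartic
term, as in weak coupling, the ground state on a (100) or (001) face
is unique up to symmetry, and a linear criterion for it is exact.  On
an oblique face a uniform $s+id$ state with edge current $I\ne0$ is
not the ground state at large penetration depth, however strong the
surface order.  For small $I$ in the extreme type II limit it is
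metastable.  Matching upper and lower bounds then give the domain
length $\exp[(1+o(1))\pi\tau/4I^2]$, where $\tau$ is the energy of a
domain wall.
\end{abstract}

\maketitle

The cuprate superconductors pair mainly in the $d_{x^2-y^2}$ channel
\cite{tsuei}, yet they can pass a $c$-axis Josephson current into a
conventional superconductor \cite{sun}.  Bahcall \cite{bahcall}
proposed to reconcile the in-plane and $c$-axis experiments through
surface states of mixed symmetry: either $s+id$ order on the side
faces of an $s$-wave crystal, or an $s$ component on the $c$-axis face
of a $d$-wave crystal.  His analysis used a linear stability test and
a comparison of the phase-dependent terms in the energy, and it
assumed that no phase gradients develop at the edge.

Related $d+is$ states, which carry a spontaneous edge current, have
been studied extensively at interfaces and (110) faces
\cite{sbl,kuboki,matsumoto,frs,zhu}, usually as states uniform along
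the surface.  Later numerical work found a periodic pattern of edge
currents, also in the presence of a subdominant $s$ channel
\cite{hakansson,nagai,seja}.  This ``phase crystal'' has been
explained as a linear instability of the time-reversal invariant state
\cite{holmvall}.  A linear analysis, however, does not identify the
state of lowest energy once the surface order is well developed.  Here
we address that question in Bahcall's model, keeping the mixed
gradient term, and obtain three results.

The first concerns the aligned faces, (100) and (001), and settles
both cases of Ref.~\cite{bahcall} for a convex quartic energy.  The
ground state is unique up to gauge and time reversal, and every
surface transition is continuous.  One Schr\"odinger operator decides
whether a real profile is the global minimum.

The second concerns oblique faces.  A uniform surface state with a net
edge current can always lower its energy by breaking into
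time-reversed domains, provided the penetration depth is large enough.
On a specular (110) face this holds over the entire range of the
$d+is$ state.

The third is an asymptotically exact law for the size of these domains
when the edge current is small.  In that regime the uniform state is
stable against all small perturbations, so no linear test can detect
the effect.

The starting point is a superconductor filling $x>0$, with order
parameter $\psi=(\psi_1,\psi_2)^T$.  Here $\psi_1$ is the component
present in the bulk, either $s$ or $d$, and $\psi_2$ is the other.
With lengths in units of $\sqrt2$ times the coherence length,
\begin{align}
F={}&\int_{x>0}\!\Big[\sum_k (D_k\psi)^\dagger K_kD_k\psi
 +2g\Re\,(D_x\psi)^\dagger\sigma D_y\psi \nonumber\\
&\qquad+V\Big]+\Lambda^2\!\int{\bf B}^2+\int_{x=0}\psi^\dagger G\psi,
\label{F}\\
V={}&(1-|\psi_1|^2)^2+a|\psi_2|^2+b|\psi_2|^4\nonumber\\
&+\lambda_1|\psi_1\psi_2|^2
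 +\lambda_2(\psi_1^{*2}\psi_2^2+{\rm c.c.}).\nonumber
\end{align}
Here ${\bf D}=\nabla-i{\bf A}$, $\Lambda$ is the penetration depth,
and $\sigma$ is the first Pauli matrix.  The extreme type II limit
$\Lambda=\infty$ means ${\bf A}=0$.  The real symmetric matrix $G$
sets the de Gennes boundary conditions.  We also allow
$G_{11}=\infty$, meaning $\psi_1=0$ at the surface.

Let $\hat\kappa=\diag(1,\kappa)$, and let $\gamma$ be the mixed
gradient coefficient.  For a side face whose normal makes an angle
$\alpha$ with the $a$ axis,
\[
K_{x,y}=\hat\kappa\pm\gamma\cos2\alpha\;\sigma,\quad
K_z=\hat\kappa,\quad g=\gamma\sin2\alpha .
\]
For the (001) face, $K_x=\hat\kappa$,
$K_{y,z}=\hat\kappa\pm\gamma\sigma$, and $g=0$.

The potential depends only on the real matrix
$M=\Re\psi\psi^\dagger$.  With $\lambda=\lambda_1-2\lambda_2$ and
$P=\diag(1,0)$,
\begin{align*}
V&=(a+\lambda)M_{22}+Q(M-P),\\
Q(X)&=X_{11}^2+\lambda X_{11}X_{22}+bX_{22}^2+4\lambda_2X_{12}^2 .
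\end{align*}
We assume throughout that
\begin{equation}
\gamma^2<\kappa,\quad a+\lambda>0,\quad \lambda^2<4b,\quad\lambda_2>0 .
\label{assume}
\end{equation}
The gradient energy and $Q$ are then positive definite, and the bulk
order is pure.  In weak coupling the quartic energy is a Fermi surface
average of the square of a linear function of $M$, so convexity is
automatic.  For a $d$-wave bulk with a cylindrical Fermi surface, the
coefficients of Ref.~\cite{ren} give $\kappa=2$, $|\gamma|=1$,
$b=\lambda=8/3$, and $\lambda_2=4/3$.

We write $f_{\rm gs}(\Lambda)$ for the infimum of $F$ per unit area
over states periodic along the surface, of any period.  We write
$f_{\rm u}(\Lambda)$ for the infimum over uniform states, those which
in some gauge depend on $x$ alone.  Below, $\|\cdot\|$ is the $L^2$
norm in $x$, and $C$ is a constant which may change from line to line.
We take the aligned and oblique faces in turn.

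{\bf Aligned faces:} For $g=0$, drop the tangential gradients and the
field energy from Eq.~(\ref{F}), and gauge away $A_x$.  On each normal
line this leaves
\[
F_0[\psi]=\int_0^\infty(\psi'^\dagger K\psi'+V)\,dx
+\psi^\dagger G\psi\big|_{0},\qquad K\equiv K_x .
\]
The dropped terms are nonnegative.  Hence, for every $\Lambda$, the
ground states have ${\bf B}=0$ and are the minimizers of $F_0$.  Let
$f_0$ be the minimum and $\Delta[\psi]=F_0[\psi]-f_0$.  The minimum is
attained, because $F_0$ is weakly lower semicontinuous and controls
the norm
\[
\|\phi\|_H^2=\|\phi'\|^2+\|\phi_2\|^2+|\phi(0)|^2 .
\]
Our analysis of $F_0$ holds for any $K$, so it will serve for oblique
faces too.

Let $\psi_0$ be a stationary point of finite energy, with matrix
$M_0$, and let $U(x)=\partial V/\partial M$ at $M_0$.  Then
\begin{equation}
K\psi_0''=U\psi_0,\qquad K\psi_0'(0)=G\psi_0(0).
\label{EL}
\end{equation}
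The normal current $\Im\psi_0^\dagger K\psi_0'$ is constant, and
therefore zero.  Using this to eliminate the phase of $\psi_1$ at
large $x$ leaves three real variables, in which the bulk is a
nondegenerate minimum of $V$.  The bulk is thus approached
exponentially.  We fix the phase by $\psi_0\to(1,0)^T$ and write
$\psi_0=u+iw$ with real vectors $u,w$.  Time reversal is broken if
$w\not\equiv0$.

Since $V$ is quadratic in $M$, we have exactly
\begin{align}
F_0[\psi]-F_0[\psi_0]&=h[\psi]+\int Q(M-M_0)\,dx,\label{id}\\
h[\phi]&=\int(\phi'^\dagger K\phi'+\phi^\dagger U\phi)\,dx
+\phi^\dagger G\phi\big|_0 ,\nonumber
\end{align}
where Eq.~(\ref{EL}) was used to set $h[\psi_0]=0$.  Thus $h\ge0$
makes $\psi_0$ a global minimizer and forces every other minimizer to
have the same $M$.  The corresponding argument for potentials
depending only on $|\psi|^2$ is known \cite{ignat}.

Conversely, $h\ge0$ at every minimizer.  It suffices to test compactly
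supported $\phi$, which are dense in $H$.  If $w\equiv0$, the
variation $\psi_0+i\epsilon\phi$ with real $\phi$ costs
$\epsilon^2h[\phi]+O(\epsilon^4)$, which proves the claim.

If $w\not\equiv0$, form the matrix $\Psi=(u,w)$ and suppose that
$\det\Psi(x_0)=0$.  After a constant phase rotation, $\psi_0(x_0)$ is
real.  For $x_0>0$, conjugating $\psi_0$ on $[0,x_0]$ produces another
minimizer.  It must be smooth, so $\psi_0'(x_0)$ is real too.  For
$x_0=0$ and finite $G$, the boundary condition gives the same
conclusion.  Equation~(\ref{EL}) then makes $\psi_0$ real everywhere,
a contradiction.  So for finite $G$ the matrix $S=K\Psi'\Psi^{-1}$
exists on $x\ge0$.  It obeys $S'+SK^{-1}S=U$ with $S(0)=G$, and is
therefore symmetric.  Integration by parts gives
\[
h[\phi]=\int(K\phi'-S\phi)^\dagger K^{-1}(K\phi'-S\phi)\,dx\ge0 .
\]
As $G_{11}\to\infty$, a subsequence of minimizers converges locally
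uniformly to a Dirichlet minimizer, which inherits $h\ge0$.  By
Eq.~(\ref{id}), all Dirichlet minimizers share its $M$, and hence its
$h$.

Uniqueness now follows.  If $w\equiv0$, any other minimizer differs
from $\psi_0$ by a phase, which is constant because the current
vanishes.  If $w\not\equiv0$, the null space of $h$ consists of the
functions $\Psi c$ with $c\in\mathbb C^2$, since it can have at most
two dimensions.  The condition $M=M_0$ becomes $\Re cc^\dagger=1$,
that is,
\[
c\in{\cal O}=\{e^{i\theta}(1,\pm i)^T\} .
\]
The minimizers are thus $e^{i\theta}\psi_0$ and
$e^{i\theta}\psi_0^*$, and no others.  When the coefficients vary
within Eq.~(\ref{assume}), limits of minimizers are minimizers.
Uniqueness therefore makes $M_0(x)$ continuous in the coefficients,
and there is no first order surface transition.

For finite $G$ the condition $h\ge0$ on a real solution $u$ reduces to
a scalar one.  A real minimizer has no zero, by the argument above
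with a sign change in place of conjugation.  Write
$K^{1/2}u=\rho(\cos\beta,\sin\beta)^T$ and
$n=K^{-1/2}(-\sin\beta,\cos\beta)^T$.  Equation~(\ref{EL}) gives
\begin{align}
h[\theta u+\chi n]&=\int(\rho\theta'-2\beta'\chi)^2dx+h_\perp[\chi],
\nonumber\\
h_\perp[\chi]&=\int\big[\chi'^2+(n^TUn-3\beta'^2)\chi^2\big]dx
\nonumber\\
&\qquad+n^TGn\,\chi^2\big|_0 .
\label{crit}
\end{align}
The first term can always be cancelled by the choice of $\theta$.
Hence {\it a real solution is the ground state if and only if it has
no zero and $h_\perp\ge0$.}  Time reversal is broken exactly when no
real solution passes this test.  For a pure state on the (001) face,
$\beta=0$ and $h_\perp$ is Bahcall's operator, whose local criterion
is therefore global.  On a (100) face, Eq.~(\ref{crit}) gives the
exact boundary between $s\pm d$ and complex order.

We shall also need a quantitative form of uniqueness when
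$w\not\equiv0$.  For any profile, define
\[
c=\int_1^2\Psi^{-1}\psi\,dx,\qquad r=\psi-\Psi c .
\]
Then
\begin{equation}
\|r\|_H^2+\dist(c,{\cal O})^2\le C\Delta[\psi].
\label{coer}
\end{equation}
Indeed, $h$ is nonnegative and is a compact perturbation of a coercive
form on $H$.  Since $\psi\mapsto\Psi c$ is a bounded projection onto
its null space, $\|r\|_H^2\le Ch[r]=Ch[\psi]\le C\Delta$.  For
$\Delta\le1$, the $Q$ term of Eq.~(\ref{id}) on $[1,2]$ then gives
$|\Re cc^\dagger-1|\le C\sqrt\Delta$.  This bounds
$\dist(c,{\cal O})$, by polar decomposition of the matrix
$(\Re c,\Im c)$.  For $\Delta\ge1$, the same term gives
$|c|^2\le C\Delta$.

{\bf Oblique faces:} For $g\ne0$, the minimizer $\psi_0$ of $F_0$
carries a current along $y$:
\begin{align}
J(x)&=g\Im\psi_0^\dagger\sigma\psi_0'
 =g\big[2\Im\psi_2^*\psi_1'+(\Im\psi_1^*\psi_2)'\big],\label{J}\\
I&=\int_0^\infty J\,dx .\nonumber
\end{align}
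We claim that, for all large $L$ and $\Lambda$,
\begin{align}
f_{\rm gs}(\Lambda)&\le f_0-\frac1L\Big(\frac{8I^2}{\pi}\ln L-C\Big),
\label{up}\\
f_{\rm u}(\Lambda)&\ge f_0-C/\Lambda .\label{unif}
\end{align}
Fixing a large $L$ and then increasing $\Lambda$ shows that {\it if
$I\ne0$, no uniform state is a ground state at sufficiently large
$\Lambda$.}

To prove Eq.~(\ref{up}), set $q=2\pi/L$, $t=x+1$, and ${\bf A}=0$.
Take
\[
\psi=e^{i\theta(x,y)}\,[\,u(x)+i\eta(y)w(x)\,],
\]
where $\eta$ is $\sgn\sin qy$ with each jump smoothed over a unit
length, and
\begin{equation}
\theta=\theta_0\sum_{m=1,3,\dots}\frac{e^{-mqt}}{m}\cos mqy .
\label{theta}
\end{equation}
Summing the series gives $|\nabla\theta|\le|\theta_0|/2t$ and
\begin{align}
\int_0^L|\nabla\theta|^2dy&=\frac{\pi\theta_0^2q}{\sinh2qt}
\le\frac{\pi\theta_0^2}{2t},\nonumber\\
\int_0^L\sgn(\sin qy)\,\partial_y\theta\,dy
&=-2\theta_0\ln\coth\frac{qt}2 .
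\label{sums}
\end{align}

At $\theta=0$ the energy per period is $f_0L+O(1)$, since $w$ decays
exponentially.  Away from the two walls, the term linear in $\theta$
has density $2\eta J\,\partial_y\theta$.  By Eq.~(\ref{sums}) it
contributes $-4\theta_0I\ln L+O(1)$, and the walls add $O(1)$.  The
quadratic term is $|\nabla\theta|^2$, with corrections to its
coefficient that decay exponentially in $x$.  It contributes
$\frac\pi2\theta_0^2\ln L+O(1)$.  Choosing $\theta_0=4I/\pi$ gives
Eq.~(\ref{up}).

For Eq.~(\ref{unif}) we may take ${\bf A}=A(x)\hat{\bf y}$, since
$A_x$ can be gauged away and $A_z$ only costs energy.  Then
\[
F=F_0[\psi]+W-2\!\int\!AJ\,dx,
\]
where $W=\int(A^2\psi^\dagger K_y\psi+\Lambda^2A'^2)\,dx$ and $J$ is
evaluated on $\psi$.  We may assume $F\le f_0$, which bounds
$\|\psi\|_H$ and $\|1-|\psi_1|^2\|$.  The set where $|\psi_1|<1/2$
then has bounded length, so
\[
\Lambda\sup A^2\le\|A\|^2+\Lambda^2\|A'\|^2\le CW+C\sup A^2 .
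\]
Thus $\sup A^2\le CW/\Lambda$ for large $\Lambda$.  Integrating the
last term of Eq.~(\ref{J}) by parts,
\[
\Big|\int AJ\,dx\Big|\le C(\sup|A|+\|A'\|)\le C\sqrt{W/\Lambda}.
\]
Minimizing over $W$ proves Eq.~(\ref{unif}).

The condition $I\ne0$ can be verified for the standard pair-breaking
surface.  Let $K$ and $G$ be diagonal, as on a (110) face, with
$G_{11}\ge0\ge G_{22}$ and $\lambda\ge0$.  Replacing $\psi$ by
$(\min(|\psi_1|,1),\,i|\psi_2|)^T$ does not raise $F_0$.  So
$\psi_0=(u_1,iw_2)^T$ with $0\le u_1\le1$ and $w_2\ge0$.  Now
rearrange $1-u_1$ and $w_2$ in decreasing order.  This raises neither
the gradient nor the surface energy, and by the Hardy-Littlewood
inequality it does not raise the coupling
$-\lambda\int(1-u_1^2)w_2^2$.  By uniqueness, $u_1'\ge0\ge w_2'$.
Therefore $J=g(u_1w_2'-w_2u_1')$ has one sign, and $I\ne0$ whenever
$w_2\not\equiv0$.  Equations~(\ref{coer}) and (\ref{J}) show that
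$I/g$ stays nonzero when a small $\gamma\cos2\alpha$ is added to $K$.

For a specular (110) face, $G_{11}=\infty$ and $G_{22}=0$, and the
pure state is $u_1=\tanh x$.  Its lowest $\psi_2$ mode is
${\rm sech}^\nu x$, where $\kappa\nu(\nu+1)=\lambda$, with eigenvalue
$a+\kappa\nu$.  The minimizer $\psi_0$ is therefore of $d+is$ form for
\[
-\lambda<a<-\kappa\nu .
\]
In weak coupling this is the range from $\nu\simeq0.76$ to $4/3$ in
the ratio $a_s/a_d$ of quadratic coefficients.  For $\gamma\ne0$ and
$\Lambda=\infty$, it is the ground state nowhere in this range.

{\bf Domain size:} We now set $\Lambda=\infty$ and let $g\to0$ with
$K_k$, $V$, and $G$ fixed.  We assume that the constant $I/g$ is
nonzero.  Variation along $z$ only adds energy, so we work in the
$x$-$y$ plane with period $L$.  Apply Eq.~(\ref{coer}) at each $y$,
and define
\[
E=\int dy\Big[\Delta(y)+\int\partial_y\psi^\dagger K_y\,
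\partial_y\psi\,dx\Big],\quad \eta=\Im c_1^*c_2 .
\]
Thus $E$ is the excess energy at $g=0$, and $\eta=\pm1$ in the two
uniform states.  Let ${\cal N}$ be the number of passages of $\eta$
between $-\frac12$ and $\frac12$ in one period.

The wall energy $\tau$ is the infimum of $E$ over half-plane
configurations with $\eta\to\pm1$ as $y\to\pm\infty$.  It is finite,
as the trial function $u+iw\tanh y$ shows.  We have
$|\partial_yc|\le C\|\partial_y\psi\|$, and for $|\eta|\le\frac12$
also $|\partial_y\eta|\le C\dist(c,{\cal O})|\partial_yc|$.  So each
passage costs a fixed energy, which gives $\tau>0$ and
${\cal N}\le CE$.

The result is that, with ${\cal L}=\pi\tau/4I^2$,
\begin{equation}
f_0-f_{\rm gs}=e^{-(1+o(1)){\cal L}},\qquad
L/{\cal N}=e^{(1+o(1)){\cal L}} .
\label{law}
\end{equation}
The second relation holds for every state that achieves at least half
of the optimal gain $f_0-f_{\rm gs}$.  Moreover, for small $g$ every
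state with ${\cal N}=0$ has $F\ge f_0L$, so the uniform state is
metastable.

Exponential laws of this type are familiar for surface stress domains
\cite{marchenko} and thin ferromagnets, where rigorous bounds are
known \cite{kmn}.  Logarithmic energies have also been found for walls
in a magnetic strip coupled to a superconductor \cite{malshukov}.  The
task here is to derive the law from the full functional, with no
restriction on amplitudes or vortices.

{\it The coupling term.}  We have $F-f_0L=E+F_g$, where
$F_g=2g\Re\iint\partial_x\psi^\dagger\sigma\partial_y\psi$.  Insert
$\partial_x\psi=\Psi'c+\partial_xr$.  The second piece contributes
$O(gE)$.  In the first, move $\partial_y$ onto $c$ and insert
$\psi=\Psi c+r$.  The term containing $r$ is again $O(gE)$, because
$\Psi'$ decays exponentially.  What remains is
$2g\Re\int c^\dagger\Gamma\partial_yc\,dy$, with
$\Gamma=\int\Psi'^T\sigma\Psi\,dx$.  The symmetric part of $\Gamma$
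gives a total derivative, and $\Gamma_{21}-\Gamma_{12}=I/g$.  Hence
\begin{equation}
F_g=2I\Re\int c_2^*\,\partial_yc_1\,dy+O(gE).
\label{Fg}
\end{equation}

{\it Upper bound.}  Take a wall with $E\le\tau+\epsilon$, restrict it
to $|y|\le L/4$, and continue it periodically by reflection.  Multiply
it by $e^{i\theta}$, using Eq.~(\ref{theta}) with $\theta_0=4I/\pi$
and now $t=\max(x,2)+1$.  This multiplies $c$ by $e^{i\theta(0,y)}$.
We keep $I^2\ln L$ bounded as $g\to0$.

Under reflection about $y=L/4$ the original configuration is even and
$\theta$ is odd.  So $E$ has no term linear in $\theta$, and the
integral in Eq.~(\ref{Fg}) reduces to
$\int\eta\,\partial_y\theta(0,y)\,dy$.  The quadratic term in $E$ is
$\iint\sum_k(\partial_k\theta)^2\tr K_kM$.  Now $M_0-P$ decays
exponentially, while $M-M_0$ and $\eta-\sgn\sin qy$ are bounded in
$L^2$ uniformly in $L$.  The bounds on $\nabla\theta$ therefore allow
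us to replace $M$ by $P$ and $\eta$ by $\sgn\sin qy$, at a cost
$O(g^2)$.  Equation~(\ref{sums}) gives
\[
F-f_0L\le2(\tau+\epsilon)-\frac{8I^2}\pi\ln L+O(g).
\]
The right side is at most $-\epsilon$ for
$\ln L=(1+2\epsilon/\tau){\cal L}$ and small $g$.  Hence
$f_0-f_{\rm gs}\ge e^{-(1+o(1)){\cal L}}$.

{\it Counting walls.}  For the lower bound, take any periodic state
and fix $\epsilon<1/8$.  Call $y$ good if $\Delta(y)\le\delta$, with
$\delta$ small.  The good set is closed, and on it $\eta$ is close to
$\pm1$.  Let $\bar\eta(y)$ be the sign of $\eta$ at the last good
point up to $y$, or $1$ if there are no good points.  Let
$N\le{\cal N}$ be the number of jumps of $\bar\eta$.  Each jump
belongs to an interval of bad points whose ends have opposite signs.
We call the regions above these intervals wall strips.  Their total
width is at most $E/\delta$.

For $\delta$ small enough, each wall strip contributes at least
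$(1-\epsilon)\tau$ to $E$.  Otherwise there is a sequence of strips
with smaller energy and with $\delta\to0$.  Each contains a bounded,
odd number of passages.  Along a subsequence the passages separate
into clusters of bounded diameter, and we center on a cluster with an
odd number.  By lower semicontinuity, a weak limit has
$E\le(1-\epsilon)\tau$.  At a finite end of its interval
$\Delta=0$, so it can be continued independently of $y$ at no cost.
At an infinite end, finite energy forces $|\eta|\to1$.  The two
limiting signs are opposite, contradicting the definition of $\tau$.

From now on, constants may depend on $\epsilon$ and $\delta$, but not
on $g$, $L$, or the state.  By Eq.~(\ref{coer}),
$|c_2-i\bar\eta c_1|^2\le C\Delta$ at both good and bad points, so
\begin{equation}
F_g=2I\int\bar\eta\,\Im c_1^*\partial_yc_1\,dy+O(gE).
\label{Fg2}
\end{equation}

{\it A harmonic extension.}  Let $\Phi(x,\cdot)=p_t*\bar\eta$, where
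$t=x+1$ and $p_t(y)=t/[\pi(t^2+y^2)]$.  Then $|\Phi|\le1$ and
$|\nabla\Phi|\le C/t$.  Since $\int|\partial_y\bar\eta|=2N$ and
$\int|p_{2t}'|=1/\pi t$,
\begin{equation}
\int|\nabla\Phi|^2dy
=2\int(p_{2t}'*\bar\eta)\,\partial_y\bar\eta\,dy
\le\frac{4N}{\pi t}.
\label{slice}
\end{equation}
By Parseval's identity, the region $t>\ell$ contributes at most
$L/\ell$ to the Dirichlet integral.  For every $\ell\ge1$, therefore,
\begin{equation}
\iint|\nabla\Phi|^2\le\frac{4N}\pi\ln\ell+\frac L\ell .
\label{dir}
\end{equation}
Equation~(\ref{slice}) holds for all $t>0$.  Integrating its square
root over $0<t<1$ gives $\int(\Phi(0,y)-\bar\eta)^2dy\le CN$.  One
more derivative costs a factor $C/t$ in $L^2(dy)$, so also
$\iint(\partial_x\partial_y\Phi)^2\le CN$.

{\it From edge to bulk.}  Remove the surface profile by setting
\[
\phi=(c_1,0)^T+\min(x,1)\,r .
\]
For $x\ge1$ we have $\partial_x\phi=\partial_xr$ and
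$\partial_y\phi=\partial_y\psi-(\Psi-P)\partial_yc$.  By
Eq.~(\ref{coer}), $\iint(|\nabla\phi|^2+|\phi_2|^2)\le CE$.  Put
\[
\omega=\frac{\phi_1}{\max(1,|\phi_1|)},\qquad
j_k^0=\Im\omega^*\partial_k\phi_1 .
\]
At $x=0$, $|\omega-c_1|^2\le C\Delta$.  So the integral in
Eq.~(\ref{Fg2}) equals $\int\Phi j_y^0|_{x=0}\,dy+O(E)$.  Stokes'
theorem gives
\begin{align*}
\int\Phi j^0_y\big|_{x=0}dy
={}&\iint(j_x^0\,\partial_y\Phi-j_y^0\,\partial_x\Phi)\\
&-\iint\Phi\,(\partial_xj^0_y-\partial_yj^0_x).
\end{align*}
The boundary term at infinity vanishes along a sequence, since
$\nabla\phi\in L^2$.  The last integrand is bounded by
$2|\nabla\phi_1|^2$, whether or not there are vortices, so it
contributes $O(E)$.

Next replace $j_k^0$ by $j_k=\Im\omega^*(K_k\partial_k\phi)_1$.  The
difference is
\[
(K_k)_{12}\big[\partial_k\Im(\omega^*\phi_2)
-\Im(\phi_2\,\partial_k\omega^*)\big].
\]
In the first term we integrate by parts, using $\phi_2(0,y)=0$ and the
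bound on $\partial_x\partial_y\Phi$.  In the second we use
$|\nabla\Phi|\le C$.  Both contribute $O(E)$.

For any fixed $R$, the wall strips and the layer $x<R$ contribute at
most $CE$ to $\iint|\nabla\Phi|^2$.  They can therefore be omitted as
well.  With $\Omega$ the remaining region,
\begin{equation}
|F_g|\le2|I|\Big(\iint|\nabla\Phi|^2\iint_\Omega|{\bf j}|^2\Big)^{1/2}
+C|g|E .
\label{CS}
\end{equation}

{\it The cost of the current.}  Since $(K_k)_{11}=1$, the
Cauchy-Schwarz inequality gives
$j_k^2\le\partial_k\phi^\dagger K_k\partial_k\phi$.  For large $R$,
the decay of $\Psi-P$ then implies
\[
\int_R^\infty j_y^2\,dx\le(1+\epsilon)
\int_0^\infty\partial_y\psi^\dagger K_y\partial_y\psi\,dx .
\]

For $j_x$, choose $R'\in[R/2,R]$ with $|r_2(R')|^2\le2\|r\|_H^2/R$.
Replace $r$ beyond $R'$ by $(r_1(R'),\,r_2(R')e^{R'-x})^T$ and apply
$h\ge0$.  This shows that the part of $h[r]$ coming from $[0,R']$ is
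at least $-o(1)\|r\|_H^2$ as $R\to\infty$.  The same bound holds for
the potential term beyond $R'$, since $U\to\diag(0,a+\lambda)$
exponentially.  Using $\|r\|_H^2\le Ch[r]$, we obtain for large $R$
\[
\int_R^\infty j_x^2\,dx\le\int_R^\infty r'^\dagger Kr'\,dx
\le(1+\epsilon)h[r]\le(1+\epsilon)\Delta .
\]
Thus $\iint_\Omega|{\bf j}|^2\le(1+\epsilon)E_{\rm out}$, where
$E_{\rm out}$ is the part of $E$ outside the wall strips.

{\it Lower bound.}  We now have
$E\ge(1-\epsilon)\tau N+E_{\rm out}$.  Take $C|g|\le\epsilon$ in
Eq.~(\ref{CS}), use Eq.~(\ref{dir}), and minimize over
$E_{\rm out}$.  For every $\ell\ge1$,
\begin{align}
F-f_0L\ge{}&\epsilon E+(1-3\epsilon)\tau N\nonumber\\
&-(1+4\epsilon)I^2\Big(\frac{4N}\pi\ln\ell+\frac L\ell\Big).
\label{low}
\end{align}

Three choices of $\ell$ complete the proof.  First, if ${\cal N}=0$
then $N=0$, and $\ell\to\infty$ gives $F\ge f_0L$.

Second, take $\ln\ell={\cal L}(1-3\epsilon)/(1+4\epsilon)$.  The terms
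in $N$ cancel, leaving $F-f_0L\ge\epsilon E-L/\ell$ for small $g$.
Hence $f_0-f_{\rm gs}\le1/\ell$, which with the upper bound proves the
first part of Eq.~(\ref{law}).  Also, any state with $F\le f_0L$ has
${\cal N}\le CE\le CL/\ell$.

Third, take $\ln\ell=2{\cal L}$.  For a state achieving half the
optimal gain, Eq.~(\ref{low}) gives
\[
C{\cal N}/L\ge\tfrac12(f_0-f_{\rm gs})-e^{-2{\cal L}} .
\]
These two bounds on ${\cal N}$ prove the second part of
Eq.~(\ref{law}).

These results have several consequences.  First, the twofold
degeneracy behind the SQUID proposal of Ref.~\cite{bahcall} is exactly
the ground state degeneracy of an ordered (001) face with diagonal
$G$.  Second, the assumption of a single $s+id$ domain on a side face
is correct for exact (100) alignment but is sensitive to
misorientation.  The constant in Eq.~(\ref{unif}) is uniform for small
$g$, so by Eq.~(\ref{law}) domains lower the energy once
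\[
\ln\Lambda>(1+o(1))\,\frac{\pi\tau}{4I^2}.
\]
Third, a calculation started near the uniform state can converge to it
and find it stable, although it is not the equilibrium state.

Some questions remain open.  We have not found the prefactor in
Eq.~(\ref{law}), or shown that the optimal domains have equal lengths.
At finite $\Lambda$ our condition for domains is only sufficient, and
we have not evaluated it for a particular material.  All of the
results are statements of mean-field theory under the conditions
(\ref{assume}).

\end{document}
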